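# Equal Weights Minimize the Volume of Descent Directions in Weighted ℓ₁ Minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regularizer for sparse recovery can be judged by the solid angle of its descent directions, since these are the directions that the null space of the measurement matrix has to avoid. Traonmilin and Vaiter defined a uniform and a nonuniform measure of this kind. They showed that the ℓ₁ norm is the best weighted ℓ₁ norm for 1-sparse vectors in dimension three, and left higher dimensions open. We prove that equal weights are optimal for both measures, in every dimension and at every sparsity level, and that they are the only optimal weights outside the degenerate cases. The uniform result follows from a coupling in which every ratio of consecutive ordered magnitudes of a weighted Gaussian vector exceeds the corresponding ratio for a standard one. The nonuniform result follows from the Schur convexity of the angle sums of the weighted cross-polytope. For the uniform measure, we extend the optimality of ℓ₁ to all separable convex regularizers, and to all convex regularizers when the sparsity is one.

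## 1 Introduction

A sparse vector can often be recovered from an underdetermined linear system by minimizing a convex function over the solutions. The standard choice is the ℓ₁ norm, whose performance with Gaussian matrices is governed by the angles of the cross-polytope [5]. When some entries are more likely to be nonzero than others, a weighted ℓ₁ norm can do better [7]. When all supports are on the same footing, one expects weights to be useless. Symmetry alone does not prove this, because a symmetric function need not be maximized at a symmetric point.

Traonmilin and Vaiter [13] made the question precise. They measure a regularizer by the fraction of the unit sphere that is free of descent directions, either at all sparse vectors simultaneously or at the worst single one. They proved that equal weights are optimal for 1-sparse vectors in $\mathbb R^3$, and described the $n$-dimensional case as seemingly out of reach. Their later work with Gribonval [14] proves optimality results for surrogate measures built on restricted isometry constants. The statistical dimension [1] locates the phase transition of a given regularizer, but it does not compare solid angles exactly. To our knowledge the original question has remained open.

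In this paper we answer it for weighted ℓ₁ norms, for every dimension $n$ and every sparsity $k$. Equivalently, for an $(n-1)\times n$ Gaussian matrix, equal weights maximize the probability that all $k$-sparse vectors are recovered. They also maximize the expected fraction of signed supports that are recovered. These are exact inequalities at finite $n$.

The main difficulty is that for $k\ge2$ the descent cones of different supports overlap, so the volume of their union is not a sum of angles. We handle the union by revealing the weighted magnitudes of a Gaussian vector from the largest to the smallest, while hiding the coordinates they came from. With the labels hidden, the rate at which the next magnitude appears is a ratio of permanents. Alexandrov's inequality then lets us compare this rate with that of an i.i.d. sample.

Several ingredients are borrowed. The weighted null space condition, and the description of the angles of a weighted cross-polytope by normal and half-normal variables, appear in Khajehnejad, Xu, Avestimehr and Hassibi [7]. Permanent formulas for order statistics are due to Vaughan and Venables [15], and Alexandrov's inequality was applied to them by Bapat and Beg [2] and Bapat and Kochar [3]. Coupling through conditional hazard rates is a standard device [12]. The closest comparisons that we know concern heterogeneous exponential samples: their normalized spacings [8, 9], and the star ordering of a single order statistic [16]. Our coupling compares all consecutive ratios at once, and it covers Gaussian samples.

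Section 2 fixes the notation and Section 3 describes the two measures. Section 4 states the results, which are derived in Section 5. Section 6 gives numerical values, and Section 7 lists what is left open. Two lemmas are proved in the appendix.

## 2 Basic Definitions and Notations

Vectors are written in boldface, and $\mathbf g\sim\mathcal N(0,\mathbf I_n)$. The set of vectors in $\mathbb R^n$ with at most $k$ nonzero entries is $\Sigma_k$. For $S\subseteq\{1,\dots,n\}$, the complement is $\overline S$, and $\mathbf z_S$ is $\mathbf z$ with the entries outside $S$ set to zero. For positive weights $\mathbf w$ we write $\|\mathbf x\|_{\mathbf w}=\sum_i w_i|x_i|$.

Order statistics are listed in decreasing order, $y_{(1)}\ge\dots\ge y_{(n)}$. The permanent of the matrix with columns $\mathbf a_1,\dots,\mathbf a_n$ is $\operatorname{per}(\mathbf a_1,\dots,\mathbf a_n)$, and $\mathbf a^{[m]}$ stands for $m$ copies of the column $\mathbf a$.

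**Definition 1.** A *regularizer* is a convex function $f:\mathbb R^n\to\mathbb R$ with bounded sublevel sets. It is *separable* if $f(\mathbf x)=\sum_i f_i(x_i)$. Its set of *descent directions* at $\mathbf x$ is

$$\mathcal T_f(\mathbf x)=\{\mathbf z:\ f(\mathbf x+\gamma\mathbf z)\le f(\mathbf x)\text{ for some real }\gamma\ne0\}.$$

## 3 Problem Description

A vector $\mathbf x$ is the unique minimizer of $f(\mathbf x')$ subject to $\mathbf A\mathbf x'=\mathbf A\mathbf x$ exactly when the null space of $\mathbf A$ meets $\mathcal T_f(\mathbf x)$ only at the origin. The normalized solid angle of a cone is its Gaussian measure, so the two measures of [13] can be written as follows.

**Definition 2.** The *uniform* and *nonuniform compliance* of $f$ with $\Sigma_k$ are

$$\mathsf U_k(f)=1-\mathbb P\Big\{\mathbf g\in\bigcup_{\mathbf x\in\Sigma_k}\mathcal T_f(\mathbf x)\Big\},\qquad \mathsf N_k(f)=1-\sup_{\mathbf x\in\Sigma_k}\mathbb P\{\mathbf g\in\mathcal T_f(\mathbf x)\}.$$

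For $f=\|\cdot\|_{\mathbf w}$ we write $\mathsf U_k(\mathbf w)$ and $\mathsf N_k(\mathbf w)$.

The null space of an $(n-1)\times n$ Gaussian matrix is a uniformly random line. For such a matrix, $\mathsf U_k$ is the probability of recovering all of $\Sigma_k$, and $\mathsf N_k$ is the worst-case probability of recovering one fixed vector.

For a nonempty support $S$, put

$$\beta_S(\mathbf w)=\mathbb P\Big\{\sum_{i\in S}w_ig_i>\sum_{i\in\overline S}w_i|g_i|\Big\}.\tag{1}$$

This is the internal angle of the ball $\{\|\mathbf x\|_{\mathbf w}\le1\}$ at any face supported on $S$. The next lemma is a form of the weighted null space condition [7]. Its proof is included in Appendix A.

**Lemma 3.1.** *A vector $\mathbf z$ is a descent direction of $\|\cdot\|_{\mathbf w}$ at some point of $\Sigma_k$ if and only if $\|\mathbf z_S\|_{\mathbf w}\ge\|\mathbf z_{\overline S}\|_{\mathbf w}$ for some $S$ with $|S|=k$. With $Y_i=w_i|g_i|$,*

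$$\mathsf U_k(\mathbf w)=\mathbb P\Big\{\sum_{j\le k}Y_{(j)}<\sum_{j>k}Y_{(j)}\Big\},\qquad \mathsf N_k(\mathbf w)=1-2\max_{|S|=k}\beta_S(\mathbf w).\tag{2}$$

If $2k\ge n$, then $\mathsf U_k(\mathbf w)=0$ for all weights, so the uniform question only arises for $2k<n$.

## 4 Summary of Main Results

We consider two problems.

- **Problem 1.** For given $n$ and $k$, which weights maximize $\mathsf U_k(\mathbf w)$?
- **Problem 2.** For given $n$ and $k$, which weights maximize $\mathsf N_k(\mathbf w)$?

Let $\mathbf 1$ be the all-ones vector. The first theorem solves Problem 1.

**Theorem 4.1.** *If $1\le k<n/2$, then*

$$\boxed{\ \mathsf U_k(\mathbf w)\le\mathsf U_k(\mathbf 1)\ }$$

*for every positive $\mathbf w$, with equality only when all the weights are equal.*

It follows from a stronger statement that does not involve $k$.

**Theorem 4.2.** *Let $n\ge2$, and let $w_1,\dots,w_n>0$ be not all equal. There is a coupling of two standard Gaussian vectors $\mathbf g$ and $\mathbf g'$ such that, with $Y_i=w_i|g_i|$ and $Z_i=|g_i'|$, almost surely*

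$$\frac{Y_{(j)}}{Y_{(j+1)}}>\frac{Z_{(j)}}{Z_{(j+1)}}\qquad\text{for all }1\le j\le n-1.\tag{3}$$

Theorem 4.2 is proved in Section 5.1, and Theorem 4.1 in Section 5.2. For Problem 2 we show that unequal weights increase even the average of the angles (1).

**Theorem 4.3.** *Let $n\ge3$ and $1\le k\le n-1$. The angle sum $\sum_{|S|=k}\beta_S(\mathbf w)$ is a strictly Schur convex function of $(w_1^2,\dots,w_n^2)$. In particular,*

$$\boxed{\ \mathsf N_k(\mathbf w)\le\mathsf N_k(\mathbf 1)\ }$$

*with equality only when all the weights are equal.*

The proof is in Section 5.3. The case $n=2$, $k=1$ of the last assertion is immediate, since $\beta_{\{1\}}=\frac1\pi\arctan(w_1/w_2)$ and $\beta_{\{2\}}=\frac12-\beta_{\{1\}}$.

The expected fraction of signed supports of size $k$ recovered from $n-1$ Gaussian measurements is the average of $1-2\beta_S$. Theorem 4.3 therefore shows that equal weights maximize this fraction too.

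Our last result, proved in Section 5.4, goes beyond weighted norms.

**Theorem 4.4.** *Let $1\le k<n/2$, and let $f$ be a regularizer. If $f$ is separable, or if $k=1$, then $\mathsf U_k(f)\le\mathsf U_k(\|\cdot\|_1)$.*

## 5 Derivation of the Main Results

### 5.1 Comparison of the Order Statistics

We work on the logarithmic scale, where weights become shifts and ratios become gaps. Fix $0<a\le1$, and let $\xi$ be the logarithm of a gamma variable of shape $a$. The Gaussian case is $a=1/2$, where $\xi$ has the law of $\log(g_1^2/2)$.

Let $p(u)=e^{au-e^u}/\Gamma(a)$ be the density of $\xi$, let $F$ be its distribution function, and put $r=p/F$. The properties of this law that we need are collected in the following lemma, which is proved in Appendix B.

**Lemma 5.1.** *The function $r$ is a smooth bijection from $\mathbb R$ onto $(0,a)$, with $r'<0$. Define $\rho$ and $K$ on $(0,a)$ by*

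$$\rho(r(u))=-r'(u),\qquad K(r(u))=-\log F(u).$$

*Then $\rho$ is positive and strictly concave. The function $K$ is strictly increasing and strictly convex, and $K'(s)=s/\rho(s)$.*

Let $\xi_1,\dots,\xi_n$ be independent copies of $\xi$, and put $\mu_i=2\log w_i$. Let $U_1>\dots>U_n$ be the order statistics of the variables $\mu_i+\xi_i$. We shall construct $V_1>\dots>V_n$, distributed as the order statistics of $n$ independent copies of $\xi$, such that

$$V_j-V_{j+1}<U_j-U_{j+1}\qquad(1\le j\le n-1).\tag{4}$$

For $a=1/2$ this is (3), with $Y_{(j)}=\sqrt2\,e^{U_j/2}$ and $Z_{(j)}=\sqrt2\,e^{V_j/2}$. The vector $\mathbf g'$ is then obtained by giving the $Z_{(j)}$ independent random signs and a uniformly random order.

#### 5.1.1 The Law of the Next Order Statistic

Write $p_i(x)=p(x-\mu_i)$, $F_i(x)=F(x-\mu_i)$ and $r_i(x)=r(x-\mu_i)$. Let $\mathbf p(x)$ and $\mathbf F(x)$ be the columns with entries $p_i(x)$ and $F_i(x)$.

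For $0\le j\le n-1$, put $m=n-j$. Given $U_1,\dots,U_j$, define

$$\Pi_j(x)=\operatorname{per}\big(\mathbf p(U_1),\dots,\mathbf p(U_j),\mathbf F(x)^{[m]}\big),\qquad R_j(x)=\frac{\Pi_j'(x)}{m\,\Pi_j(x)}.\tag{5}$$

For $x\le U_j$, the quantity $\Pi_j(x)/m!$ is the joint density of the first $j$ order statistics on the event that the other $m$ variables are at most $x$. This follows by summing over the coordinates that produced the first $j$ values. Hence

$$\mathbb P\{U_{j+1}\le x\mid U_1,\dots,U_j\}=\frac{\Pi_j(x)}{\Pi_j(U_j)}\qquad(x\le U_j),\tag{6}$$

with the conventions $U_0=\infty$ and $\Pi_0(\infty)=n!$.

If all the $\mu_i$ were zero, $R_j$ would equal $r$. The next lemma controls $R_j$ between two order statistics, and also at the moment a new one is revealed.

**Lemma 5.2.** *The function $R_j$ takes values in $(0,a)$, and:*

*(i) $\frac{d}{dx}K(R_j(x))\ge-R_j(x)$ for $0\le j\le n-1$;*

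*(ii) $R_{j+1}(U_{j+1})\le R_j(U_{j+1})$ for $0\le j\le n-2$.*

*Proof.* Expanding the permanent gives

$$\Pi_j(x)=\sum_{|L|=m}c_L\prod_{i\in L}F_i(x),$$

where the coefficients $c_L>0$ do not depend on $x$. Let $\mathbb E_x$ and $\operatorname{Var}_x$ refer to a random set $L$ drawn with probability proportional to its term in this sum. Differentiating $\log\Pi_j$ twice gives

$$mR_j=\mathbb E_x\sum_{i\in L}r_i,\qquad mR_j'=\mathbb E_x\sum_{i\in L}r_i'+\operatorname{Var}_x\Big(\sum_{i\in L}r_i\Big).$$

Thus $R_j$ is a weighted average of the numbers $r_i\in(0,a)$. Dropping the variance and using the concavity of $\rho$, we obtain

$$-R_j'\le\frac1m\,\mathbb E_x\sum_{i\in L}\rho(r_i)\le\rho(R_j).$$

Multiplying by $K'(R_j)=R_j/\rho(R_j)>0$ proves (i).

For (ii) we use Alexandrov's inequality for permanents [10, Chapter 12]. It states that, for columns with positive entries,

$$\operatorname{per}(\mathbf a_1,\dots,\mathbf a_{n-2},\mathbf b,\mathbf c)^2\ge\operatorname{per}(\mathbf a_1,\dots,\mathbf a_{n-2},\mathbf b,\mathbf b)\,\operatorname{per}(\mathbf a_1,\dots,\mathbf a_{n-2},\mathbf c,\mathbf c).$$

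Take $x=U_{j+1}$, and note that $m\ge2$. For $t=0,1,2$, put

$$B_t=\operatorname{per}\big(\mathbf p(U_1),\dots,\mathbf p(U_j),\mathbf p(x)^{[t]},\mathbf F(x)^{[m-t]}\big).$$

By (5) and multilinearity, $R_j(x)=B_1/B_0$ and $R_{j+1}(x)=B_2/B_1$. Alexandrov's inequality with $\mathbf b=\mathbf p(x)$ and $\mathbf c=\mathbf F(x)$ gives $B_1^2\ge B_0B_2$, which is (ii). ∎

#### 5.1.2 Construction of the Coupling

*Proof of Theorem 4.2.* Set $V_0=\infty$. Given $V_j$, with $j\le n-1$, define $v_j(x)$ for $x\le U_j$ by

$$\left(\frac{F(v_j(x))}{F(V_j)}\right)^{n-j}=\frac{\Pi_j(x)}{\Pi_j(U_j)},\tag{7}$$

and let $V_{j+1}=v_j(U_{j+1})$.

By (6), the ratios $\Pi_j(U_{j+1})/\Pi_j(U_j)$ are independent and uniform on $(0,1)$. For an i.i.d. sample, the conditional distribution function of the next order statistic is $(F(\cdot)/F(V_j))^{n-j}$. So $(V_1,\dots,V_n)$ has the required law. It is also a continuous function of $(U_1,\dots,U_n)$ on the open set $U_1>\dots>U_n$.

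We claim that

$$R_j(x)<r(v_j(x))\qquad\text{for all real }x\le U_j\text{ and }0\le j\le n-1.\tag{8}$$

For $j=0$ we have $R_0=\frac1n\sum_ir_i$. The numbers $r_i(x)$ are not all equal, because the $\mu_i$ are not. Strict convexity of $K$ and (7) give

$$K(R_0(x))<\frac1n\sum_iK(r_i(x))=-\frac1n\sum_i\log F_i(x)=K\big(r(v_0(x))\big).$$

Since $K$ is increasing, (8) holds for $j=0$.

Now let $1\le j\le n-1$, and assume (8) for $j-1$. Lemma 5.2(ii) gives

$$R_j(U_j)\le R_{j-1}(U_j)<r(V_j).\tag{9}$$

Taking logarithms in (7), we find

$$K\big(r(v_j(x))\big)=-\log F(v_j(x))=K(r(V_j))+\int_x^{U_j}R_j(t)\,dt.\tag{10}$$

Integrating Lemma 5.2(i) over $[x,U_j]$, we find

$$K(R_j(x))\le K(R_j(U_j))+\int_x^{U_j}R_j(t)\,dt.\tag{11}$$

By (9), the right side of (11) is strictly smaller than the right side of (10). This proves (8) for $j$ and completes the induction.

Finally, differentiating (10) and using (8) gives

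$$v_j'(x)=\frac{R_j(x)}{r(v_j(x))}<1.$$

Since $v_j(U_j)=V_j$ and $v_j(U_{j+1})=V_{j+1}$, integration over $[U_{j+1},U_j]$ yields (4). ∎

### 5.2 The Uniform Measure

*Proof of Theorem 4.1.* The measure $\mathsf U_k$ is unchanged when $\mathbf w$ is multiplied by a constant. So assume that the weights are not all equal, and use the coupling above.

By (3), the ratio $Y_{(j)}/Z_{(j)}$ is strictly decreasing in $j$. Put $\lambda=Y_{(k)}/Z_{(k)}$. Then $Y_{(j)}\ge\lambda Z_{(j)}$ for $j\le k$, and $Y_{(j)}<\lambda Z_{(j)}$ for $j>k$. Therefore

$$\frac{\sum_{j\le k}Y_{(j)}}{\sum_{j>k}Y_{(j)}}>\frac{\sum_{j\le k}Z_{(j)}}{\sum_{j>k}Z_{(j)}}.\tag{12}$$

Together with (2), this gives $\mathsf U_k(\mathbf w)\le\mathsf U_k(\mathbf 1)$.

For strictness, consider the ordered samples $Y_{(j)}=q^j$ with $0<q<1$. The left side of (12) tends to infinity as $q\to0$, and to $k/(n-k)<1$ as $q\to1$. So it equals one for some $q$.

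The construction of Section 5.1.2 is deterministic, and (12) holds for every strictly ordered positive sample. Hence the right side of (12) is less than one at this sample and, by continuity, on a neighborhood of it. Increasing $Y_{(1)}$ slightly, we find an open set of samples on which the left side exceeds one while the right side is less than one. The ordered sample has a positive density, so this set has positive probability. ∎

### 5.3 Comparison of the Internal Angles

*Proof of Theorem 4.3.* We first rewrite the angle sum as one Gaussian expectation. Put $\ell=n-k$.

The event in (1) does not depend on the signs of the $g_i$ with $i\in\overline S$. When all these signs are negative, it is the event $\langle\mathbf w,\mathbf g\rangle>0$. Thus

$$\beta_S(\mathbf w)=2^{\ell}\,\mathbb P\{\langle\mathbf w,\mathbf g\rangle>0\text{ and }g_i<0\text{ for all }i\in\overline S\}.$$

Let $N$ be the number of negative coordinates of $\mathbf g$. Summing over $S$ gives

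$$\sum_{|S|=k}\beta_S(\mathbf w)=2^{\ell}\,\mathbb E\left[\binom N\ell\mathbb 1\{\langle\mathbf w,\mathbf g\rangle>0\}\right].\tag{13}$$

This function is symmetric in the weights. By the description of majorization through transfers between two coordinates [11], it suffices to show that (13) strictly decreases when $w_1^2$ and $w_2^2$ are brought closer together with their sum fixed.

Write $(w_1,w_2)=s(\cos\theta,\sin\theta)$ with $0<\theta<\pi/2$, and condition on $g_3,\dots,g_n$. Let $N'$ count the negative entries among these, and let $M$ count those among $g_1,g_2$. Then

$$\binom N\ell=\binom{N'}{\ell}+\binom{N'}{\ell-1}M+\binom{N'}{\ell-2}\mathbb 1\{M=2\}.\tag{14}$$

The event in (13) becomes

$$E=\{g_1\cos\theta+g_2\sin\theta>c\},\qquad c=-\frac1s\sum_{i\ge3}w_ig_i.$$

Its conditional probability does not depend on $\theta$, so only the last two terms of (14) matter.

Write $(g_1,g_2)=-P(\cos(\theta+t),\sin(\theta+t))$, where the radius $P$ is independent of $t$ and $t$ is uniform on $(-\pi,\pi)$. Then $E=\{-P\cos t>c\}$. The function $t\mapsto\mathbb P\{-P\cos t>c\}$ is even, and it is nondecreasing on $[0,\pi]$. Hence

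$$\Psi(b)=\frac1{2\pi}\int_0^b\mathbb P\{-P\cos t>c\}\,dt$$

is convex on $[0,\pi]$. It is strictly convex on $[0,\pi/2]$ if $c<0$, and on $[\pi/2,\pi]$ if $c>0$.

Now $g_1<0$ means $-\frac\pi2-\theta<t<\frac\pi2-\theta$, and $g_2<0$ means $-\theta<t<\pi-\theta$. Conditionally on $g_3,\dots,g_n$, we obtain

$$\mathbb P(E\cap\{M=2\})=\Psi(\theta)+\Psi\big(\tfrac\pi2-\theta\big),$$

$$\mathbb E[M\,\mathbb 1_E]=\Psi(\theta)+\Psi\big(\tfrac\pi2-\theta\big)+\Psi\big(\tfrac\pi2+\theta\big)+\Psi(\pi-\theta).$$

Both expressions are convex in $\theta$ and symmetric about $\pi/4$. The second is strictly convex when $c\ne0$, which holds almost surely because $n\ge3$. Its coefficient in (14) is positive on the event $N'=n-2$, because $0\le\ell-1\le n-2$.

It follows that (13) is strictly convex in $\theta$ and symmetric about $\pi/4$. So it strictly decreases as $\theta$ approaches $\pi/4$, which proves strict Schur convexity.

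If the weights are not all equal, the average of the $\beta_S(\mathbf w)$ therefore exceeds the common value of the $\beta_S(\mathbf 1)$. So does their maximum, and (2) completes the proof. ∎

### 5.4 Generalizations

*Proof of Theorem 4.4.* In each case we look for weights $\mathbf w$, independent of $\mathbf z$, such that

$$\|\mathbf z_S\|_{\mathbf w}>\|\mathbf z_{\overline S}\|_{\mathbf w}\text{ for some }|S|=k\quad\Longrightarrow\quad\mathbf z\in\bigcup_{\mathbf x\in\Sigma_k}\mathcal T_f(\mathbf x).\tag{15}$$

Ties have probability zero, so (15) gives $\mathsf U_k(f)\le\mathsf U_k(\mathbf w)$. It is enough to check (15) for vectors with no zero entries.

*Separable $f$.* Put $w_i=f_i'(0+)-f_i'(0-)\ge0$. As $\epsilon\downarrow0$,

$$\big[f(\epsilon\mathbf z_{\overline S})-f(-\epsilon\mathbf z_S)\big]+\big[f(-\epsilon\mathbf z_{\overline S})-f(\epsilon\mathbf z_S)\big]=\epsilon\big(\|\mathbf z_{\overline S}\|_{\mathbf w}-\|\mathbf z_S\|_{\mathbf w}\big)+o(\epsilon).$$

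Under the hypothesis of (15), one of the two brackets is negative for small $\epsilon$. Then $\mathbf z$ is a descent direction at $-\epsilon\mathbf z_S$ or at $\epsilon\mathbf z_S$, as required.

Some of these weights may vanish. If $\mathbf w\ne\mathbf 0$, ties still have probability zero. So the probability in (2) is continuous at $\mathbf w$, and the inequality of Theorem 4.1 passes to the limit.

If $\mathbf w=\mathbf 0$, choose a point $t$ at which $f_1$ has a nonzero derivative. Then $f$ is differentiable at $t\mathbf e_1$, with a nonzero gradient. Every $\mathbf z$ not orthogonal to this gradient is a descent direction, so $\mathsf U_k(f)=0$.

*Arbitrary $f$ and $k=1$.* Fix a level $c>f(\mathbf 0)$, and choose $b_i^{\pm}>0$ with $f(\pm b_i^{\pm}\mathbf e_i)=c$. Put $w_i=1/b_i^++1/b_i^-$.

Let $s_j$ be the sign of $z_j$, and suppose that $w_i|z_i|>\sum_{j\ne i}w_j|z_j|$. This inequality is the sum of

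$$\frac{|z_i|}{b_i^{-s_i}}>\sum_{j\ne i}\frac{|z_j|}{b_j^{s_j}}\tag{16}$$

and the same inequality written for $-\mathbf z$, so at least one of the two holds. The set of descent directions is symmetric, so we may assume (16).

Take $\gamma=b_i^{-s_i}/|z_i|$ and $\mathbf x=-\gamma z_i\mathbf e_i$, so that $f(\mathbf x)=c$. By (16), the vector $\mathbf x+\gamma\mathbf z$ is a convex combination of $\mathbf 0$ and the points $s_jb_j^{s_j}\mathbf e_j$ with $j\ne i$. Hence $f(\mathbf x+\gamma\mathbf z)\le c$. This proves (15), and Theorem 4.1 applies. ∎

The argument of Section 5.1 holds for every shape $a\le1$. The squared modulus of a circular complex Gaussian variable is exponential, which is the case $a=1$. So Theorems 4.1 and 4.2 also hold for complex signals and complex Gaussian vectors.

### 5.5 Robustness

Let $\mathbf A$ be an $(n-1)\times n$ Gaussian matrix. Let $\kappa_k(\mathbf w)$ be the smallest number such that $\|\mathbf z_S\|_{\mathbf w}\le\kappa_k(\mathbf w)\|\mathbf z_{\overline S}\|_{\mathbf w}$ for all $\mathbf z$ in its null space and all $|S|=k$.

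When $\kappa_k(\mathbf w)<1$, the stable null space property [6, Theorem 4.12], applied after rescaling the columns, shows that every signal $\mathbf x$ and its reconstruction $\hat{\mathbf x}$ satisfy

$$\|\mathbf x-\hat{\mathbf x}\|_{\mathbf w}\le2\,\frac{1+\kappa_k(\mathbf w)}{1-\kappa_k(\mathbf w)}\,\min_{|S|=k}\|\mathbf x_{\overline S}\|_{\mathbf w}.$$

The constant $\kappa_k(\mathbf w)$ has the law of the left side of (12). Equal weights therefore make it stochastically smallest, and a single coupling shows this for all $k$ at once.

## 6 Numerical Examples

For $n=3$ and $k=1$, the results can be checked against closed forms. Put $\phi_i=\arcsin(w_i/\|\mathbf w\|_2)$. The trivariate normal orthant formula gives $\beta_{\{1\}}=\frac12-\frac1\pi(\phi_2+\phi_3)$, and likewise for the other indices. The three descent sets overlap only in null sets, so

$$\mathsf U_1(\mathbf w)=\frac4\pi(\phi_1+\phi_2+\phi_3)-2,\qquad \mathsf N_1(\mathbf w)=\frac2\pi\min_{i\ne j}(\phi_i+\phi_j).$$

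| $\mathbf w$ | $\mathsf U_1(\mathbf w)$ | $\mathsf N_1(\mathbf w)$ |
|---|---|---|
| $(1,1,1)$ | 0.351 | 0.784 |
| $(2,2,1)$ | 0.291 | 0.681 |
| $(2,1,1)$ | 0.287 | 0.535 |

## 7 Conclusion and Future Work

We have shown that the ℓ₁ norm is the best weighted ℓ₁ norm for both volume-based compliance measures, in all dimensions and at all sparsity levels. For the uniform measure it is also the best separable convex regularizer, and the best of all convex regularizers when $k=1$.

Two extensions are not proved here. The first is the uniform measure for non-separable regularizers with $k\ge2$. The effective weights can then depend on which coordinates are largest, and the permanent structure of (5) is lost. The second is the exact comparison of recovery probabilities with fewer than $n-1$ measurements, where solid angles are replaced by general Grassmann angles.

## Appendix. Proofs of the Lemmas

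### A Proof of Lemma 3.1

This is the usual null space argument [4, 7]. If $\|\mathbf z_S\|_{\mathbf w}\ge\|\mathbf z_{\overline S}\|_{\mathbf w}$, then $\mathbf z$ is a descent direction at $\mathbf x=-\mathbf z_S$. Conversely, if $\mathbf x$ is supported in $S$, the triangle inequality gives

$$\|\mathbf x+\gamma\mathbf z\|_{\mathbf w}\ge\|\mathbf x\|_{\mathbf w}+|\gamma|\big(\|\mathbf z_{\overline S}\|_{\mathbf w}-\|\mathbf z_S\|_{\mathbf w}\big).$$

This proves the first assertion. Taking $S$ to index the $k$ largest weighted magnitudes gives the formula for $\mathsf U_k$.

Now let $\mathbf x$ have support exactly $S\ne\emptyset$. The norm is convex and piecewise linear, so $\mathcal T(\mathbf x)=\mathcal D\cup(-\mathcal D)$, where

$$\mathcal D=\Big\{\mathbf z:\ \sum_{i\in S}w_i\operatorname{sign}(x_i)z_i+\sum_{i\in\overline S}w_i|z_i|\le0\Big\}.$$

By symmetry, $\mathcal D$ has Gaussian measure $\beta_S$. The set $\mathcal D\cap(-\mathcal D)$ lies in a hyperplane, so $\mathcal T(\mathbf x)$ has measure $2\beta_S$. The event in (1) grows with $S$, so the supremum over $\Sigma_k$ is attained with $|S|=k$. ∎

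### B Proof of Lemma 5.1

Put $x=e^u$. Let $h(x)$ be the mean of a gamma variable of shape $a$, conditioned to be at most $x$. Integration by parts gives

$$\int_0^xs^ae^{-s}\,ds=a\int_0^xs^{a-1}e^{-s}\,ds-x^ae^{-x},$$

so $h=a-r$. As $u$ runs from $-\infty$ to $\infty$, the mean $h$ runs from $0$ to $a$.

Since $p'=(a-x)p$, we have

$$r'(u)=r(a-x-r)=-r\,(x-h)<0.$$

Thus $r$ is a decreasing bijection onto $(0,a)$, and $\rho=r(x-h)>0$. Also $\rho\to0$ as $r\to0$, because $xr\to0$ as $x\to\infty$.

We have $dx/dr=-x/\rho$ and $dh/dr=-1$. Writing $\nu=h/x$, we obtain

$$\frac{d\rho}{dr}=(x-h)+r-\frac{x}{x-h}=a+x(1-2\nu)-\frac1{1-\nu}.\tag{17}$$

The number $\nu(x)$ is the mean of the probability density on $(0,1)$ proportional to $t^{a-1}e^{-xt}$. Its derivative in $x$ is minus the variance of that density. So $\nu$ is strictly decreasing, and

$$\nu(x)<\nu(0)=\frac a{a+1}\le\frac12.$$

It follows that both $x(1-2\nu)$ and $-1/(1-\nu)$ are strictly increasing in $x$. Since $r$ decreases with $x$, the derivative (17) is strictly decreasing in $r$. Hence $\rho$ is strictly concave.

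Finally, differentiating $K(r(u))=-\log F(u)$ gives $K'(s)=s/\rho(s)>0$. As $\rho$ is strictly concave and $\rho(0+)=0$, the ratio $\rho(s)/s$ is strictly decreasing. So $K'$ is strictly increasing, and $K$ is strictly convex. ∎
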